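\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs,url}

\title[Only discontinuous projective homomorphisms]{Oligomorphic clones with only discontinuous projective homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\fA}{\mathscr A}
\newcommand{\fB}{\mathscr B}
\newcommand{\fC}{\mathscr C}
\newcommand{\Pro}{\mathscr P}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pol}{Pol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{abstract}
Whether a countable $\omega$-categorical structure interprets all finite structures primitively positively is decided by the existence of a continuous homomorphism from its polymorphism clone to the projections. Bodirsky, Pinsker, and Pongr\'acz asked whether continuity can be omitted here. We show that it cannot, even for model-complete cores in a finite relational language. We also prove that the question for $\omega$-categorical structures is independent of ZF+DC, and weaken the Ramsey hypothesis in a recent positive answer of Karl and Pinsker for finitely homogeneous structures.
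\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Fix a set $D$. A collection of finitary operations on $D$ is a \emph{function clone} if the projections belong to it and composition does not lead out of it. Such a clone carries the topology of pointwise convergence, where $D$ is discrete and the operations of each arity form a clopen set. The clones that are \emph{closed} in the space of all operations are exactly the \emph{polymorphism clones} $\Pol(\Gamma)$ of relational structures $\Gamma$ on $D$. A clone is \emph{oligomorphic} if it contains a permutation group with finitely many orbits on $D^n$ for every $n\geq 1$. For countable $D$, the closed oligomorphic clones are the polymorphism clones of the $\omega$-categorical structures. We use~\cite{Hodges} as our reference for model theory.

Let $\Pro$ be the clone of projections on a two-element set, and let $\pi^n_i$ denote the $i$-th projection of arity $n$. A \emph{projective homomorphism} of a clone $\fC$ is a map $\xi\colon\fC\to\Pro$ that respects arities, projections, and composition. The continuous ones have a model-theoretic meaning.

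\begin{prop}[Bodirsky and Pinsker~\cite{TopoBirk}]\label{prop:birkhoff}
For a countable $\omega$-categorical structure $\Gamma$, the following are equivalent:
\begin{itemize}
\item some projective homomorphism of $\Pol(\Gamma)$ is continuous;
\item $\Gamma$ interprets every finite structure primitively positively.
\end{itemize}
\end{prop}

If these conditions hold and the language of $\Gamma$ is finite, then the constraint satisfaction problem of $\Gamma$ is NP-hard. Without continuity, the first condition becomes a statement about equations. Call a finite set of identities \emph{trivial} if it can be satisfied in $\Pro$. By compactness, a clone has a projective homomorphism if and only if every finite set of identities that can be satisfied in it is trivial. Hence a positive answer to the following question would mean that identities alone decide whether an $\omega$-categorical structure interprets all finite structures primitively positively, as they do for finite structures.

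\begin{quest}[Bodirsky, Pinsker, and Pongr\'acz~{\cite[Question~1.3]{BPP}}]\label{quest:main}
If a closed function clone has a projective homomorphism, must it have one that is continuous?
\end{quest}

An operation $f$ is \emph{canonical} with respect to a structure $\Delta$ if, for all tuples $t_1,\dots,t_r$ of equal length, the $\Aut(\Delta)$-orbit of $f(t_1,\dots,t_r)$ depends only on the orbits of $t_1,\dots,t_r$. The main theorem of~\cite{BPP}, Theorem~6.7, answers Question~\ref{quest:main} positively for closed clones that contain $\Aut(\Delta)$ and consist of canonical operations, where $\Delta$ is homogeneous in a finite relational language. Karl and Pinsker~\cite{KP} recently removed canonicity under the assumption that $\Delta$ is also a Ramsey structure. In that case every projective homomorphism of a closed clone containing $\Aut(\Delta)$ is continuous. They note that the question remains open for arbitrary $\omega$-categorical structures; it is also raised in~\cite{BartoPinsker,MP}.

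Several variants have been settled. Recall that an $\omega$-categorical structure is a \emph{model-complete core} if each of its endomorphisms agrees on every finite set with an automorphism. Barto and Pinsker~\cite{BartoPinsker} showed that if the polymorphism clone of such a structure has a projective homomorphism, then it has a continuous one after finitely many constants are added to the structure. They also found a closed clone, not oligomorphic, with a projective homomorphism but no uniformly continuous one. For maps to $\Pro$ that only preserve minors, existence does not imply the existence of a uniformly continuous map, even in the $\omega$-categorical case~\cite{BMOOPW,GJKMP}. Finally, discontinuous projective homomorphisms of closed oligomorphic clones were constructed in~\cite{BPP} and, for a finite language, in~\cite{GJKMP}. Those clones have continuous projective homomorphisms as well.

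There is also a formulation in universal algebra. View the polymorphisms of a countable $\omega$-categorical structure as the operations of an algebra. A projective homomorphism exists if and only if the variety of this algebra contains a two-element algebra whose operations are projections. A continuous one exists if and only if its pseudovariety does~\cite{TopoBirk}; see~\cite[Theorem~1.4]{BPP}.

\section{Results}
\label{sect:results}

Our main result is a negative answer to Question~\ref{quest:main}, already for oligomorphic clones.

\begin{thm}\label{thm:main}
There is a countable $\omega$-categorical model-complete core $\Gamma$ in a finite relational language such that $\Pol(\Gamma)$ has a projective homomorphism, but no continuous one. Moreover, $\Gamma$ is first-order definable in an $\omega$-categorical homogeneous structure $\Delta$ such that
\begin{enumerate}
\item $\Delta$ has an $\omega$-categorical homogeneous Ramsey expansion;
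\item the polymorphisms of $\Gamma$ that are canonical with respect to $\Delta$ form a closed clone which contains $\Aut(\Delta)$ and which also has a projective homomorphism, but no continuous one.
\end{enumerate}
\end{thm}

So $\Gamma$ does not interpret all finite structures primitively positively, although no non-trivial identity witnesses this. The theorem solves Question~7.1 of~\cite{BPP}, and gives an oligomorphic counterexample to Question~7.2 there, on varieties and pseudovarieties. Items~(1) and~(2) show that the finite language of $\Delta$ cannot be replaced by $\omega$-categoricity in the theorem of Karl and Pinsker or in~\cite[Theorem~6.7]{BPP}.

The key step concerns finite algebras (Section~\ref{sect:finite}). Among idempotent algebras there is a weakest non-trivial set of identities, by Siggers~\cite{Siggers} in the finite case and by Ol\v{s}\'ak~\cite{Olsak} in general. Among arbitrary algebras there is none~\cite{Taylor}. For finite algebras whose unary term operations are permutations, Barto, Bodor, Kozik, Mottet, and Pinsker~\cite{BBKMP} characterised non-triviality by an identity whose number of function symbols grows with the algebra. We prove that such growth is unavoidable: for every $k$ there is an algebra of this kind which satisfies non-trivial identities, but none that use at most $k$ function symbols.

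In Section~\ref{sect:oligo} we assemble these algebras into a single structure. The devices used for this are known. Labelling tuples of all lengths generically goes back to Cherlin and Hrushovski and was applied to clones in~\cite{BPP}. Superposing infinitely many examples that share no non-trivial condition is the strategy of~\cite{BMOOPW}. The passage to a finite language is a simple form of Hrushovski's encoding, as developed in~\cite{GJKMP}.

Section~\ref{sect:auto} contains two positive results. The first applies to structures that are homogeneous in a finite relational language of arity at most $m$. We show that the conclusion of Karl and Pinsker holds as soon as $m$-tuples have finite Ramsey degree (Theorem~\ref{thm:degree}). No Ramsey expansion is needed, and if one is given, its language may be infinite as long as it is $\omega$-categorical. The proof rests on a lemma of theirs, recalled in Section~\ref{sect:compact}. We know of no structure that satisfies our hypothesis and is not a reduct of one satisfying theirs.

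The second result answers Question~7.3 of~\cite{BPP}, which asks for a model of ZF in which all projective homomorphisms of closed clones are continuous. For closed oligomorphic clones on countable sets such a model exists (Theorem~\ref{thm:zf}), so that the oligomorphic case of Question~\ref{quest:main} is independent of ZF+DC. For arbitrary closed clones there is no such model (Proposition~\ref{prop:zf}). Outside Section~\ref{sect:zf} we work in ZFC.

We do not settle the case of an arbitrary homogeneous structure in a finite relational language; see Section~\ref{sect:open}.

\section{Compactness Modulo a Group}
\label{sect:compact}

The facts in this section are known, and we include their short proofs. Note first that a projective homomorphism $\xi$ sends every unary operation to $\pi^1_1$. Moreover, for $r$-ary $f$ we have $\xi(f)=\pi^r_i$ if and only if $\xi$ sends $f(x,\dots,x,y,x,\dots,x)$, with $y$ in position $i$, to $\pi^2_2$. Hence $\xi$ is determined by its restriction to binary operations, and it is continuous if that restriction is~\cite[Lemma~3.4]{BPP}.

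Let $G$ be an oligomorphic permutation group on a countable set $D$, and let $F_0\subseteq F_1\subseteq\cdots$ be finite sets with union $D$.

\begin{defn}
For maps $f,g\colon Y\to D$ we write $f\approx g$ if on every finite subset of $Y$, the map $g$ agrees with $\alpha f$ for some $\alpha\in G$. For binary operations $g,h$ on $D$ and $F\subseteq D$, we say that $g$ \emph{occurs in $h$ on $F$} if there are $\alpha,\beta,\gamma\in G$ with $g(x,y)=\gamma h(\alpha x,\beta y)$ for all $x,y\in F$.
\end{defn}

\begin{lem}[cf.~\cite{TopoBirk}]\label{lem:compact}
Let $Y$ be countable, and let $h_0,h_1,\dots$ be maps from $Y$ to $D$. Then there are $\gamma_n\in G$ such that a subsequence of $(\gamma_nh_n)_{n\in\omega}$ converges pointwise.
\end{lem}
\begin{proof}
Let $Y_0\subseteq Y_1\subseteq\cdots$ be finite sets with union $Y$. Since $G$ is oligomorphic, we may pass to a subsequence such that for each $j$, the restrictions $h_n|_{Y_j}$ with $n\geq j$ lie in a single $G$-orbit. Now choose $\gamma_{n+1}$ so that $\gamma_{n+1}h_{n+1}$ agrees with $\gamma_nh_n$ on $Y_n$.
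\end{proof}

By taking a disjoint union of domains, the lemma can be applied to finitely many sequences at once, with the same $\gamma_n$. Part~(1) of the next lemma is standard, and part~(2) is the \emph{cognacy} argument of Karl and Pinsker~\cite[Section~4]{KP}.

\begin{lem}\label{lem:cognate}
Let $\fC\supseteq G$ be a closed function clone on $D$ with a projective homomorphism $\xi$, and let $f,g\in\fC$ be binary. Then $\xi(f)=\xi(g)$ in each of the following cases:
\begin{enumerate}
\item $f\approx g$;
\item for every finite $F\subseteq D$ there is an $h\in\fC$ in which both $f$ and $g$ occur on $F$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Pick $\alpha_n\in G$ with $\alpha_nf=g$ on $F_n^2$. By Lemma~\ref{lem:compact}, there are $\gamma_n\in G$ such that $\gamma_n\alpha_n$ and $\gamma_n$ converge along a subsequence to unary operations $e,e'$. These belong to $\fC$, and $ef=e'g$. Hence $\xi(f)=\xi(g)$.

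(2) Let $f$ and $g$ occur in $h_n$ on $F_n$, with inner permutations $(\alpha_n,\beta_n)$ and $(\alpha_n',\beta_n')$, respectively. Passing to a subsequence, choose $\gamma_n\in G$ such that $\gamma_n\alpha_n$, $\gamma_n\beta_n$, $\gamma_n\alpha_n'$, $\gamma_n\beta_n'$ converge to $a,b,a',b'\in\fC$. Passing to a further subsequence, choose $\delta_n\in G$ such that $\delta_nh_n(\gamma_n^{-1}x,\gamma_n^{-1}y)$ converges to some $h\in\fC$. On any finite set we have $h(ax,by)=\delta_nh_n(\alpha_nx,\beta_ny)$ for large $n$. Thus $h(ax,by)\approx f$, and likewise $h(a'x,b'y)\approx g$. By~(1), $\xi(f)=\xi(h)=\xi(g)$.
\end{proof}

\section{Finite Algebras}
\label{sect:finite}

We place a two-element trivial algebra over each point of a finite set $X$. The unary operations permute the points of $X$, in such a way that a few of them always have a common fixed point while all of them together do not. That permuting copies of a structure can create non-trivial identities is already visible in the disjoint union of two triangles; see the examples in~\cite{BBKMP}.

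\begin{defn}
Let $k\geq1$. Put $V:=\mathbb F_2^{k+1}$, let $U$ be the set of $(k+1)\times(k+1)$ matrices over $\mathbb F_2$ of trace $1$, and put $X:=U\times V$. Let $\fB_k$ consist of the operations on $X$ of the form
\[
\big((u_1,v_1),\dots,(u_r,v_r)\big)\mapsto\Big(\sum_i a_iu_i,\ \sum_i a_iv_i+\sum_i u_ic_i\Big),
\]
where $c_1,\dots,c_r\in V$, and $a_1,\dots,a_r\in\mathbb F_2$ satisfy $\sum_ia_i=1$.
\end{defn}

The matrix $\sum_ia_iu_i$ has trace $1$, so these are indeed operations on $X$. They include the projections, and substituting such expressions into each other gives an expression of the same form. Hence $\fB_k$ is a clone. It contains $x_1+x_2+x_3$, and its unary operations are the maps $\tau_c(u,v):=(u,v+uc)$ for $c\in V$. These satisfy $\tau_c\tau_c=\mathrm{id}$.

\begin{lem}\label{lem:fixed}
Any $k$ of the maps $\tau_c$ have a common fixed point, but no point of $X$ is fixed by all of them.
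\end{lem}
\begin{proof}
The point $(u,v)$ is fixed by $\tau_c$ if and only if $uc=0$. As $0\notin U$, the second claim follows. Given $c_1,\dots,c_k\in V$, choose a non-zero row vector $\varphi$ with $\varphi c_i=0$ for all $i$, and a column vector $z$ with $\varphi z=1$. The matrix $u:=z\varphi$ has trace $\varphi z=1$, and $uc_i=0$ for all $i$.
\end{proof}

\begin{defn}
Put $A_k:=X\times\{0,1\}$. Let $\fA_k$ consist of the operations on $A_k$ of the form
\[
\big((x_1,b_1),\dots,(x_r,b_r)\big)\mapsto\big(g(x_1,\dots,x_r),\ b_{\sigma(x_1,\dots,x_r)}\big),
\]
where $g\in\fB_k$ and $\sigma\colon X^r\to\{1,\dots,r\}$ is arbitrary.
\end{defn}

This is again a clone: in a composition of such operations, the position from which the output bit is copied depends only on the $X$-components of the arguments. Its unary operations are the maps $(x,b)\mapsto(\tau_c(x),b)$, which we also denote by $\tau_c$.

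\begin{thm}\label{thm:finite}
The clone $\fA_k$ has no projective homomorphism, but every subclone generated by at most $k$ operations has one.
\end{thm}
\begin{proof}
Let $f_1,\dots,f_k\in\fA_k$. Each $f_i(z,\dots,z)$ equals some $\tau_{c_i}$, and Lemma~\ref{lem:fixed} gives a common fixed point $x\in X$ of these maps. Every $f_i$ preserves the set $\{x\}\times\{0,1\}$ and acts on it as a projection. Restriction to this set is therefore a projective homomorphism of the clone generated by $f_1,\dots,f_k$.

Now suppose that $\xi$ is a projective homomorphism of $\fA_k$. Consider the operation $d\in\fA_k$ given by $d((x,b),(x',b')):=(x,b')$.

Assume first that $\xi(d)=\pi^2_1$. Let $\mu\in\fA_k$ send $((x_1,b_1),(x_2,b_2),(x_3,b_3))$ to $(x_1+x_2+x_3,b_1)$. Then
\[
d(\mu(y,z,z),y)=y=d(\mu(z,y,z),y)\qquad\text{for all }y,z\in A_k.
\]
The first identity forces $\xi(\mu)=\pi^3_1$ and the second forces $\xi(\mu)=\pi^3_2$, a contradiction.

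Assume next that $\xi(d)=\pi^2_2$. Define an operation $q\in\fA_k$, with one variable $z$ and one further variable $y_x$ for each $x\in X$, as follows. If $z=(x,b)$, then the value of $q$ is $(x,b')$, where $b'$ is the second component of $y_x$. Since $q(z,y,\dots,y)=d(z,y)$, the operation $\xi(q)$ is the projection onto $y_{x_0}$ for some $x_0\in X$. For every $c\in V$ we have the identity
\[
q\big(\tau_c(z),(y_x)_{x\in X}\big)=\tau_c\Big(q\big(z,(y_{\tau_c(x)})_{x\in X}\big)\Big).
\]
Indeed, for $z=(x,b)$ both sides have first component $\tau_c(x)$ and copy their second component from $y_{\tau_c(x)}$. Under $\xi$, the left side becomes $y_{x_0}$ and the right side becomes $y_{\tau_c(x_0)}$. So $x_0$ is fixed by every $\tau_c$, contradicting Lemma~\ref{lem:fixed}.
\end{proof}

\begin{cor}
There is no non-trivial finite set of identities which can be satisfied in every function clone on a finite set without a projective homomorphism. This remains true for clones whose unary operations are permutations.
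\end{cor}
\begin{proof}
A set of identities with $k$ function symbols which can be satisfied in $\fA_k$ is trivial by Theorem~\ref{thm:finite}.
\end{proof}

Let $\fA:=\prod_{k\geq1}\fA_k$. Its $r$-ary elements are the sequences $g=(g_k)_{k\geq1}$ of $r$-ary operations $g_k\in\fA_k$, and they are composed componentwise. For $n\geq0$, let $p^n\in\fA$ be the binary element with $p^n_k=\pi^2_1$ for $k\leq n$ and $p^n_k=\pi^2_2$ for $k>n$.

\begin{lem}\label{lem:product}
The clone $\fA$ has a projective homomorphism. Every projective homomorphism $\zeta$ of $\fA$ satisfies $\zeta(p^n)=\pi^2_2$ for all $n\geq0$.
\end{lem}
\begin{proof}
A subclone of $\fA$ with $k$ generators has a projective homomorphism: pass to the $k$-th component and apply Theorem~\ref{thm:finite}. The arity-preserving maps $\fA\to\Pro$ form a product of finite sets, and hence a compact space. Being a homomorphism is a conjunction of closed conditions, each involving finitely many elements of $\fA$, and we have just seen that any finitely many of them can be met. So all of them can be met.

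Suppose that $\zeta(p^n)=\pi^2_1$, and take $n$ minimal. Since $p^0$ is the second projection, we have $n\geq1$ and $\zeta(p^{n-1})=\pi^2_2$. Put $p(x,y):=p^n(p^{n-1}(y,x),y)$. Then $\zeta(p)=\pi^2_1$. The $n$-th component of $p$ is $\pi^2_1$, and all other components are $\pi^2_2$. If $g,g'\in\fA$ satisfy $g_n=g'_n$, then $p(g,g')=g'$, and applying $\zeta$ gives $\zeta(g)=\zeta(g')$. Thus $\zeta$ induces a projective homomorphism of $\fA_n$, contradicting Theorem~\ref{thm:finite}.
\end{proof}

\section{Oligomorphic Clones}
\label{sect:oligo}

\subsection{The structure}

Let $\theta$ be the language with unary symbols $I,T$, binary symbols $E,N$, and a ternary symbol $S$. Fix an element $o_k\in A_k$ for every $k\geq1$. A tuple is \emph{injective} if its entries are pairwise distinct.

\begin{defn}
A \emph{labelled structure} is a $\theta$-structure $B$ together with maps $\lambda_k\colon B^k\to A_k$ for all $k\geq1$, such that $\lambda_k(t)=o_k$ whenever $t$ is not injective. We regard it as a relational structure by adding the relations $\lambda_k^{-1}(a)$ for $k\geq 1$ and $a\in A_k\setminus\{o_k\}$. For an $n$-ary relation $R$ on $A_k$, we let $\widehat R$ be the $kn$-ary relation on $B$ consisting of all $(t_1,\dots,t_n)$ such that each $t_j\in B^k$ is injective and $(\lambda_k(t_1),\dots,\lambda_k(t_n))\in R$.
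\end{defn}

List as $(k_1,R_1),(k_2,R_2),\dots$ all pairs $(k,R)$ in which $R$ is a relation on $A_k$ preserved by $\fA_k$. Let $n_i$ be the arity of $\widehat R_i$, and choose integers $\ell_1<\ell_2<\cdots$ with $\ell_i\geq n_i$. Let $\phi_i(x_1,\dots,x_{n_i})$ be the primitive positive $\theta$-formula
\[
\exists y_1,\dots,y_{\ell_i}\ \Big(I(y_1)\wedge T(y_{\ell_i})\wedge\bigwedge_{j<\ell_i}E(y_j,y_{j+1})\wedge\bigwedge_{j\leq n_i}N(y_j,x_j)\wedge\bigwedge_{u,v}S(y_1,u,v)\Big),
\]
where $u$ and $v$ range over all of the variables $x_1,\dots,x_{n_i},y_1,\dots,y_{\ell_i}$.

\begin{defn}
A labelled structure is \emph{sound} if for every $i$, all tuples satisfying $\phi_i$ belong to $\widehat R_i$. We write $\K$ for the class of finite sound structures.
\end{defn}

\begin{lem}\label{lem:amalg}
The class $\K$ is closed under substructures and free amalgamation, and it has finitely many members of each size up to isomorphism.
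\end{lem}
\begin{proof}
Closure under substructures holds because $\phi_i$ is existential and $\widehat R_i$ is defined without quantifiers. In the free amalgam of $B_1,B_2\in\K$ over $B_0$, a tuple that meets both $B_1\setminus B_0$ and $B_2\setminus B_0$ satisfies no relation of $\theta$ and has label $o_k$. Consider a tuple satisfying $\phi_i$ in the amalgam, together with witnesses for the quantifiers. Any two of these elements occur in a common triple of $S$. Hence they all lie in $B_1$ or all lie in $B_2$, and the tuple belongs to $\widehat R_i$. Finally, on a set with $n$ elements the maps $\lambda_k$ with $k>n$ are constant.
\end{proof}

Let $\Delta$ be the Fra\"iss\'e limit of $\K$, and let $D$ be its domain. Then $\Delta$ is sound, homogeneous, and $\omega$-categorical, and every countable sound structure embeds into it. Every element of $A_k$ is the label of an injective $k$-tuple of $\Delta$, because a labelled structure in which $I$ is empty is sound.

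\begin{defn}
Let $\Gamma$ be the structure on $D$ whose relations are $I,T,E,N,S$, their complements, and $\neq$.
\end{defn}

The language of $\Gamma$ is finite. As $\Gamma$ is first-order definable in $\Delta$, it is $\omega$-categorical.

\begin{lem}\label{lem:define}
For every $i$, the formula $\phi_i$ defines $\widehat R_i$ in $\Delta$. In particular, every polymorphism of $\Gamma$ preserves $\widehat R_i$.
\end{lem}
\begin{proof}
One inclusion is soundness. Conversely, let $a=(a_1,\dots,a_{n_i})\in\widehat R_i$, and let $B_0$ be the substructure of $\Delta$ on the entries of $a$. Extend $B_0$ to a structure $B$ by new elements $c_1,\dots,c_{\ell_i}$. Add to the relations of $\theta$ exactly the tuples needed for these elements to witness $\phi_i(a)$, and give every $k$-tuple containing a new element the label $o_k$. Note that each added tuple contains a new element.

We check that $B$ is sound. Let $c_1',\dots,c'_{\ell_j}$ witness $\phi_j(a')$ in $B$. The relation $E$ never joins an old element and a new one, so these witnesses are all old or all new. If they are old, then so are the entries of $a'$, since no added pair in $N$ has an old first entry. Then $\phi_j(a')$ holds in $B_0$, and $a'\in\widehat R_j$. If they are new, then they form an $E$-path from $c_1$, the only new element in $I$, to $c_{\ell_i}$, the only new element in $T$. The only such path is $c_1,\dots,c_{\ell_i}$, so $j=i$. The relation $N$ then forces $a'=a\in\widehat R_i$.

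Thus $B\in\K$. By homogeneity, $B$ has an embedding into $\Delta$ that fixes $B_0$ pointwise, and so $\phi_i(a)$ holds in $\Delta$.
\end{proof}

\subsection{Its polymorphisms}

Let $f\in\Pol(\Gamma)$ be $r$-ary. Since $f$ preserves $\neq$, it sends injective $k$-tuples $t_1,\dots,t_r$ to an injective $k$-tuple. By Lemma~\ref{lem:define}, applied to the equality relation on $A_k$, there is a unique operation $\rho_k(f)$ on $A_k$ with
\begin{equation}\label{eq:action}
\lambda_k(f(t_1,\dots,t_r))=\rho_k(f)(\lambda_k(t_1),\dots,\lambda_k(t_r))\qquad\text{for all injective }t_1,\dots,t_r\in D^k.
\end{equation}
By the same lemma, $\rho_k(f)$ preserves every relation that is preserved by $\fA_k$. A clone on a finite set contains all operations that preserve its invariant relations~\cite{Geiger}, so $\rho_k(f)\in\fA_k$. We obtain a clone homomorphism
\[
\rho\colon\Pol(\Gamma)\to\fA,\qquad f\mapsto(\rho_k(f))_{k\geq1}.
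\]

\begin{defn}
For an $r$-ary $g\in\fA$, let $\Delta^g$ be the following labelled structure on $D^r$. The relations of $\theta$ are those of the direct power. An injective $k$-tuple over $D^r$, with coordinate tuples $t_1,\dots,t_r\in D^k$, has the label $g_k(\lambda_k(t_1),\dots,\lambda_k(t_r))$. A \emph{lift} of $g$ is an embedding of $\Delta^g$ into $\Delta$.
\end{defn}

\begin{lem}\label{lem:lift}
Every $g\in\fA$ has a lift. Each lift $w$ of $g$ is a polymorphism of $\Gamma$, is canonical with respect to $\Delta$, and satisfies $\rho(w)=g$.
\end{lem}
\begin{proof}
If a tuple satisfies $\phi_i$ in $\Delta^g$, then each of its $r$ coordinate tuples satisfies $\phi_i$ in $\Delta$, and hence lies in $\widehat R_i$. In particular, its blocks of length $k_i$ are injective. Since $g_{k_i}$ preserves $R_i$, the tuple itself lies in $\widehat R_i$. So $\Delta^g$ is sound and embeds into $\Delta$.

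Let $w$ be such an embedding. It is injective, and for every relation $Q$ of $\theta$,
\begin{equation}\label{eq:power}
w(t_1,\dots,t_r)\in Q\quad\Longleftrightarrow\quad t_1,\dots,t_r\in Q.
\end{equation}
Hence $w$ preserves $\neq$, $Q$, and the complement of $Q$. The definition of the labels gives $\rho(w)=g$. The quantifier-free type of a tuple in $\Delta^g$ is determined by the quantifier-free types of its coordinate tuples in $\Delta$. As $\Delta$ is homogeneous, this means that $w$ is canonical.
\end{proof}

\begin{lem}\label{lem:core}
The structure $\Gamma$ is a model-complete core.
\end{lem}
\begin{proof}
Let $e$ be an endomorphism of $\Gamma$, and put $g:=\rho(e)$. The map $e$ is injective and preserves the relations of $\theta$ and their complements. By~\eqref{eq:action}, it is therefore an embedding of $\Delta^g$ into $\Delta$.

Each $g_k$ is one of the maps $\tau_c$, and so is its own inverse. Applying $g$ to the labels of injective tuples preserves soundness, and hence permutes $\K$. It follows that $\Delta^g$ has age $\K$. It has the same partial isomorphisms as $\Delta$, so it is homogeneous. By Fra\"iss\'e's theorem there is an isomorphism $\beta\colon\Delta^g\to\Delta$, and $\beta$ is an automorphism of $\Gamma$. Now $e\beta^{-1}$ is a self-embedding of $\Delta$, and agrees on every finite set with an automorphism of $\Delta$. Thus $e$ agrees on every finite set with an automorphism of $\Gamma$.
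\end{proof}

\subsection{Its projective homomorphisms}

Let $\fC\subseteq\Pol(\Gamma)$ be any closed function clone which contains $\Aut(\Delta)$ and all lifts of elements of $\fA$. We use Section~\ref{sect:compact} with $G=\Aut(\Delta)$.

\begin{lem}\label{lem:factor}
Every projective homomorphism $\xi$ of $\fC$ has the form $\zeta\circ\rho$ for a projective homomorphism $\zeta$ of $\fA$.
\end{lem}
\begin{proof}
Since $\rho$ maps $\fC$ onto $\fA$, it suffices to show that $\rho(f)=\rho(f')$ implies $\xi(f)=\xi(f')$. By the remarks at the beginning of Section~\ref{sect:compact}, we may assume that $f$ and $f'$ are binary.

Let $w$ be a lift of some binary element of $\fA$. Then $w(y,x)$ is a lift as well, so we may assume that $\xi(w)=\pi^2_1$. For binary $f\in\fC$, put
\[
f^*(x,y):=w\big(f(w(x,y),w(y,x)),\,w(x,y)\big).
\]
Then $\xi(f^*)=\xi(f)$, and $f^*$ is injective because $w$ is. We claim that the labelled structure on $D^2$ obtained by pulling back $\Delta$ along $f^*$ depends only on $\rho(f)$.

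Let $Q$ be a relation of $\theta$. If $t_1,t_2\in Q$, then $f^*(t_1,t_2)\in Q$, as $f^*$ is a polymorphism. If $f^*(t_1,t_2)\in Q$, then two applications of~\eqref{eq:power} give $w(t_1,t_2)\in Q$ and then $t_1,t_2\in Q$. So the pullback of $Q$ does not depend on $f$ at all.

Next, take an injective $k$-tuple over $D^2$ with coordinate tuples $t_1,t_2$. The tuples $s:=w(t_1,t_2)$ and $s':=w(t_2,t_1)$ are injective, and hence so is $f(s,s')$. By~\eqref{eq:action},
\[
\lambda_k(f^*(t_1,t_2))=\rho_k(w)\big(\rho_k(f)(\lambda_k(s),\lambda_k(s')),\,\lambda_k(s)\big).
\]
This proves the claim.

If $\rho(f)=\rho(f')$, then $f^*$ and $f'^*$ are therefore embeddings of the same structure into $\Delta$. By homogeneity $f^*\approx f'^*$, and Lemma~\ref{lem:cognate}(1) gives $\xi(f)=\xi(f^*)=\xi(f'^*)=\xi(f')$.
\end{proof}

\begin{prop}\label{prop:nocont}
The clone $\fC$ has a projective homomorphism, but no continuous one.
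\end{prop}
\begin{proof}
Composing $\rho$ with a projective homomorphism of $\fA$, which exists by Lemma~\ref{lem:product}, gives one of $\fC$.

Suppose that $\xi$ is a continuous projective homomorphism of $\fC$, and write $\xi=\zeta\circ\rho$ as in Lemma~\ref{lem:factor}. Let $p$ be the first binary projection of $\fA$, and let $w$ be a lift of $p$. Then $\xi(w)=\zeta(p)=\pi^2_1$. By continuity, there is a finite $Z\subseteq D^2$ such that $\xi$ sends every binary operation of $\fC$ that agrees with $w$ on $Z$ to $\pi^2_1$.

Put $n:=|Z|$, and let $w'$ be a lift of $p^n$. The elements $p$ and $p^n$ have the same first $n$ components, and $Z$ carries no injective tuple of length greater than $n$. Hence $\Delta^p$ and $\Delta^{p^n}$ induce the same structure on $Z$. By homogeneity, there is an $\alpha\in\Aut(\Delta)$ such that $\alpha w'$ agrees with $w$ on $Z$. Therefore
\[
\zeta(p^n)=\xi(w')=\xi(\alpha w')=\pi^2_1,
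\]
contradicting Lemma~\ref{lem:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement follows from Lemma~\ref{lem:core} and Proposition~\ref{prop:nocont} with $\fC=\Pol(\Gamma)$.

For~(1), we use the theorem of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}: the linearly ordered members of a free amalgamation class of finite relational structures form a Ramsey class. By Lemma~\ref{lem:amalg} this applies to $\K$. The Fra\"iss\'e limit of the ordered class is an expansion of $\Delta$. It is $\omega$-categorical, since the class has finitely many members of each size up to isomorphism.

For~(2), canonicity is preserved under composition and under pointwise limits. So the canonical polymorphisms form a closed clone. It contains $\Aut(\Delta)$ and, by Lemma~\ref{lem:lift}, all lifts. Hence Proposition~\ref{prop:nocont} applies to it.
\end{proof}

By the theorem of Barto and Pinsker quoted in the introduction, some expansion of $\Gamma$ by finitely many constants does interpret all finite structures primitively positively. Our example thus shows that the constants in their theorem are necessary.

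\section{Automatic Continuity to $\Pro$}
\label{sect:auto}

\subsection{Finite Ramsey degrees}

\begin{defn}
Let $\Delta$ be a homogeneous structure with domain $D$. We say that \emph{$m$-tuples have finite Ramsey degree} in $\Delta$ if there is a $d\geq1$ with the following property. For every finite $F\subseteq D$ and every $r\geq1$ there is a finite $F'\subseteq D$ such that for each colouring of $(F')^m$ with $r$ colours, some $\alpha\in\Aut(\Delta)$ with $\alpha(F)\subseteq F'$ makes at most $d$ colours appear on $\alpha(F)^m$.
\end{defn}

If $\Delta$ has an $\omega$-categorical homogeneous Ramsey expansion, then this holds for all $m$, with $d$ the number of orbits of $m$-tuples in the expansion.

\begin{thm}\label{thm:degree}
Let $\Delta$ be a countable homogeneous structure in a finite relational language of arity at most $m$, where $m\geq2$. Suppose that $m$-tuples have finite Ramsey degree in $\Delta$. Then every projective homomorphism of a closed function clone containing $\Aut(\Delta)$ is continuous.
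\end{thm}
\begin{proof}
Put $G:=\Aut(\Delta)$, and let $d$ be as in the definition. We first show that for every colouring $\chi$ of $D^m\times D^m$ with finitely many colours and every finite $F\subseteq D$, there are $\alpha,\beta\in G$ such that $\chi$ takes at most $d^2$ values on $\alpha(F)^m\times\beta(F)^m$. Let $r$ be the number of colours, and choose $F'$ for $F$ and $r^d$ colours. Colour each $s\in D^m$ by the restriction of $\chi(s,\cdot)$ to $(F')^m$. For some $\alpha\in G$, at most $d$ of these restrictions appear on $\alpha(F)^m$, say those of $s_1,\dots,s_d$. Now colour $t\in(F')^m$ by $(\chi(s_1,t),\dots,\chi(s_d,t))$, and obtain $\beta$ from the choice of $F'$.

Let $\fC\supseteq G$ be a closed clone with a projective homomorphism $\xi$, and let $f_0,f_1,\dots\in\fC$ be binary operations converging to $f$. It suffices to show that $\xi(f_n)=\xi(f)$ for some $n$.

Let $q$ be the number of orbits of $G$ on $D^m$, and put $M:=q^{d^2}$. For $k\in\omega$, colour $(s,t)\in D^m\times D^m$ by the sequence of the orbits of $f_0(s,t),\dots,f_k(s,t)$. Choose $\alpha_k,\beta_k\in G$ for this colouring and the set $F_k$ as in the first paragraph. Then $F_k^m\times F_k^m$ splits into at most $d^2$ parts, on each of which the orbit of $f_n(\alpha_ks,\beta_kt)$ is constant for every $n\leq k$. The orbit of any tuple is determined by the orbits of the $m$-tuples formed from its entries. Hence the restrictions to $F_k^2$ of the operations
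\[
f_n(\alpha_kx,\beta_ky),\qquad n\leq k,
\]
fall into at most $M$ classes modulo $\approx$.

By Lemma~\ref{lem:compact} and diagonalisation, there are an infinite set $L\subseteq\omega$ and elements $\gamma_{n,k}\in G$ such that for each $n$, the operations $\gamma_{n,k}f_n(\alpha_kx,\beta_ky)$ converge along $k\in L$ to some $g_n\in\fC$. The $g_n$ also fall into at most $M$ classes modulo $\approx$, since $M+1$ pairwise inequivalent ones would be told apart on a finite set. So there are $g\in\fC$ and an infinite set $J\subseteq\omega$ with $g_n\approx g$ for all $n\in J$.

For $n\in J$, both $g$ and $f_n$ occur in $f_n$ on every finite set. By Lemma~\ref{lem:cognate}(2), $\xi(f_n)=\xi(g)$. On the other hand, given a finite $F\subseteq D$, we can pick $n\in J$ such that $f_n$ agrees with $f$ on $F^2$. Then both $f$ and $g$ occur in $f_n$ on $F$. The same lemma gives $\xi(f)=\xi(g)$.
\end{proof}

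Together with Proposition~\ref{prop:birkhoff}, this shows that a structure which is first-order definable in such a $\Delta$ interprets all finite structures primitively positively if and only if its polymorphisms satisfy only trivial identities.

\subsection{Models of ZF}
\label{sect:zf}

The projective homomorphism in Theorem~\ref{thm:main} comes from the compactness argument in Lemma~\ref{lem:product}. Some use of choice is unavoidable. The proofs in Section~\ref{sect:compact} need only the axiom of dependent choice (DC).

\begin{thm}[ZF+DC]\label{thm:zf}
If a closed oligomorphic function clone on a countable set has a discontinuous projective homomorphism, then some subset of $2^\omega$ does not have the Baire property.
\end{thm}
\begin{proof}
Let $\fC$ be the clone, $G\subseteq\fC$ an oligomorphic group, and $\xi$ the homomorphism. There are binary $f_n\in\fC$ converging to some $f\in\fC$ with $\xi(f_n)\neq\xi(f)$ for all $n$. Exchanging the variables if necessary, we may assume that $\xi(f)=\pi^2_1$ and $\xi(f_n)=\pi^2_2$.

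We choose indices $n_0,n_1,\dots$ recursively, and use them to define maps $D^2\to D^2$ by
\[
\Phi_j^0:=(f,f_{n_j}),\qquad\Phi_j^1:=(f_{n_j},f),\qquad\Psi^s_{i,l}:=\Phi_{l-1}^{s_{l-1}}\circ\dots\circ\Phi_i^{s_i},
\]
where $s\in2^\omega$ and $i\leq l$, and $\Psi^s_{i,i}$ is the identity. Once $n_0,\dots,n_{j-1}$ are fixed, the set
\[
W_j:=\bigcup\{\Psi^s_{i,j}(F_j^2)\mid i\leq j,\ s\in2^\omega\}
\]
is determined and finite. Let $n_j$ be least such that $f_{n_j}$ agrees with $f$ on $W_j$. Then $\Phi_j^0$ and $\Phi_j^1$ agree on $W_j$. By induction on $l$, it follows that for $i\leq j\leq l$ the restriction of $\Psi^s_{i,l}$ to $F_j^2$ does not depend on $s_j,s_{j+1},\dots$

Let $g^s_{i,l}\in\fC$ be the first component of $\Psi^s_{i,l}$. For $i\leq j$ and $s\in2^\omega$, consider the sequence, indexed by $l\geq j$, of the $G$-orbits of the restrictions of $g^s_{i,l}$ to $F_j^2$. It takes finitely many values, and depends only on $i$, $j$, and $s_0,\dots,s_{j-1}$. So there are only countably many such sequences, and there is an infinite $L\subseteq\omega$ along which all of them are eventually constant.

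By Lemma~\ref{lem:compact}, for all $s$ and $i$ there is then a $g^s_i\in\fC$ which, on each finite set, agrees up to $G$ with $g^s_{i,l}$ for all large $l\in L$. This property determines $g^s_i$ up to $\approx$. By Lemma~\ref{lem:cognate}(1), the value $\xi(g^s_i)$ is therefore well defined, and it depends only on $i$ and $s_i,s_{i+1},\dots$ Put
\[
P:=\{s\in2^\omega\mid\xi(g^s_0)=\pi^2_1\}.
\]

Since $g^s_{0,l}=g^s_{i,l}\circ\Psi^s_{0,i}$ for all $l\geq i$, we have $g^s_0\approx g^s_i\circ\Psi^s_{0,i}$. The two components of $\Psi^s_{0,i}$ are sent by $\xi$ to $(\pi^2_1,\pi^2_2)$ if $s_0+\dots+s_{i-1}$ is even, and to $(\pi^2_2,\pi^2_1)$ otherwise. Hence if $s$ and $s'$ differ in exactly one coordinate, then exactly one of them lies in $P$.

If $P$ had the Baire property, then $P$ or its complement would be comeagre in a non-empty basic open set. Flipping a sufficiently late coordinate is a homeomorphism of this open set which exchanges $P$ and its complement. Both would thus be comeagre in it, which is impossible.
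\end{proof}

\begin{cor}
If ZF is consistent, then ZF+DC does not decide Question~\ref{quest:main} for closed oligomorphic clones on countable sets.
\end{cor}
\begin{proof}
In ZFC the answer is negative by Theorem~\ref{thm:main}. Shelah~\cite{Shelah} proved that if ZF is consistent, then so is ZF+DC together with the statement that every subset of $2^\omega$ has the Baire property. In that theory the answer is positive by Theorem~\ref{thm:zf}.
\end{proof}

Theorem~\ref{thm:zf} does not extend to closed clones that are not oligomorphic.

\begin{prop}[ZF]\label{prop:zf}
Some closed function clone on a countable set has a discontinuous projective homomorphism.
\end{prop}
\begin{proof}
Let $D$ be the set of formal terms over variables $v_0,v_1,\dots$ and binary symbols $H_0,H_1,\dots$ For $s,t\in D$, let $h(s,t)$ be the largest index of a variable in $s$ or $t$. For $n\leq\omega$, put
\[
f_n(s,t):=H_{\min\{n,h(s,t)\}}(s,t).
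\]
Then $f_n$ converges to $f_\omega$ as $n\to\infty$. Let $\fC$ be the clone generated by all the $f_n$, $n\leq\omega$.

An $r$-ary operation of $\fC$ is given by a \emph{shape}, that is, a finite binary tree with leaves marked by $1,\dots,r$, together with an index $n\leq\omega$ at each inner node. Its value at $(v_j,\dots,v_{j+r-1})$ reveals the shape. It also reveals which indices are smaller than $j$, and their values. As $j$ is arbitrary, the operation determines the shape and all indices. So $\fC$ is freely generated by the $f_n$. Sending $f_\omega$ to $\pi^2_1$ and all other $f_n$ to $\pi^2_2$ therefore defines a projective homomorphism, and it is discontinuous.

It remains to see that $\fC$ is closed. As $\fC$ is countable, it suffices to consider a convergent sequence in $\fC$. Its value at $(v_0,\dots,v_{r-1})$ is eventually constant, and hence so is its shape. Along a subsequence, the index at each inner node is constant or tends to $\omega$. The limit of the sequence is the operation with that shape and the limiting indices, which belongs to $\fC$.
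\end{proof}

\section{Open Problems}
\label{sect:open}

We were not able to remove the hypothesis on Ramsey degrees from Theorem~\ref{thm:degree}. In particular, Question~7.4 of~\cite{BPP} is still open in full generality.

\begin{quest}
Let $\Delta$ be a countable homogeneous structure in a finite relational language. Can a closed function clone containing $\Aut(\Delta)$ have a discontinuous projective homomorphism?
\end{quest}

By Theorem~\ref{thm:degree}, such a $\Delta$ would have no $\omega$-categorical Ramsey expansion, and the obstruction would already appear on tuples of length at most the arity of its language (or on pairs). We know of no homogeneous structure in a finite relational language without an $\omega$-categorical Ramsey expansion; see~\cite{BHJN} for the state of this problem.

The proof of Lemma~\ref{lem:core} shows that the automorphism group of our structure $\Gamma$ maps continuously onto an infinite product of non-trivial finite groups. It would be interesting to know whether this is essential for model-complete cores.

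\begin{quest}
Let $\Gamma$ be an $\omega$-categorical model-complete core whose automorphism group has only finitely many open subgroups of finite index. If $\Pol(\Gamma)$ has a projective homomorphism, must it have a continuous one?
\end{quest}

\begin{thebibliography}{BMO$^+$19}

\bibitem[BBK$^+$23]{BBKMP}
Libor Barto, Bertalan Bodor, Marcin Kozik, Antoine Mottet, and Michael Pinsker.
\newblock Symmetries of structures that fail to interpret something finite.
\newblock Preprint arXiv:2302.12112, 2023. A version appeared in the Proceedings of LICS 2023.

\bibitem[BHJN26]{BHJN}
Sofia Brenner, Jan Hubi\v{c}ka, Colin Jahel, and Jaroslav Ne\v{s}et\v{r}il.
\newblock Parity obstructions to precompact Ramsey expansions.
\newblock Preprint arXiv:2611.38698, 2026.

\bibitem[BMO$^+$19]{BMOOPW}
Manuel Bodirsky, Antoine Mottet, Miroslav Ol\v{s}\'ak, Jakub Opr\v{s}al, Michael Pinsker, and Ross Willard.
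\newblock Topology is relevant (in a dichotomy conjecture for infinite-domain constraint satisfaction problems).
\newblock In {\em Proceedings of LICS 2019}. Preprint arXiv:1901.04237.

\bibitem[BP15]{TopoBirk}
Manuel Bodirsky and Michael Pinsker.
\newblock Topological Birkhoff.
\newblock {\em Transactions of the American Mathematical Society}, 367:2527--2549, 2015.

\bibitem[BP20]{BartoPinsker}
Libor Barto and Michael Pinsker.
\newblock Topology is irrelevant (in a dichotomy conjecture for infinite domain constraint satisfaction problems).
\newblock {\em SIAM Journal on Computing}, 49(2):365--393, 2020.

\bibitem[BPP21]{BPP}
Manuel Bodirsky, Michael Pinsker, and Andr\'as Pongr\'acz.
\newblock Projective clone homomorphisms.
\newblock {\em Journal of Symbolic Logic}, 86(1):148--161, 2021. Preprint arXiv:1409.4601.

\bibitem[Gei68]{Geiger}
David Geiger.
\newblock Closed systems of functions and predicates.
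\newblock {\em Pacific Journal of Mathematics}, 27:95--100, 1968.

\bibitem[GJK$^+$22]{GJKMP}
Pierre Gillibert, Julius Jonu\v{s}as, Michael Kompatscher, Antoine Mottet, and Michael Pinsker.
\newblock When symmetries are not enough: a hierarchy of hard constraint satisfaction problems.
\newblock {\em SIAM Journal on Computing}, 51(2):175--213, 2022.

\bibitem[Hod97]{Hodges}
Wilfrid Hodges.
\newblock {\em A shorter model theory}.
\newblock Cambridge University Press, 1997.

\bibitem[KP26]{KP}
Leopold Karl and Michael Pinsker.
\newblock Automatic continuity for projective clone homomorphisms.
\newblock Preprint arXiv:2611.14490, 2026.

\bibitem[MP25]{MP}
Paolo Marimon and Michael Pinsker.
\newblock A guide to topological reconstruction on endomorphism monoids and polymorphism clones.
\newblock Preprint, 2025.

\bibitem[NR77]{NR}
Jaroslav Ne\v{s}et\v{r}il and Vojt\v{e}ch R\"odl.
\newblock Partitions of finite relational and set systems.
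\newblock {\em Journal of Combinatorial Theory, Series A}, 22(3):289--312, 1977.

\bibitem[Ol\v{s}17]{Olsak}
Miroslav Ol\v{s}\'ak.
\newblock The weakest nontrivial idempotent equations.
\newblock {\em Bulletin of the London Mathematical Society}, 49(6):1028--1047, 2017.

\bibitem[She84]{Shelah}
Saharon Shelah.
\newblock Can you take Solovay's inaccessible away?
\newblock {\em Israel Journal of Mathematics}, 48(1):1--47, 1984.

\bibitem[Sig10]{Siggers}
Mark H. Siggers.
\newblock A strong Mal'cev condition for locally finite varieties omitting the unary type.
\newblock {\em Algebra Universalis}, 64:15--20, 2010.

\bibitem[Tay88]{Taylor}
Walter Taylor.
\newblock Some very weak identities.
\newblock {\em Algebra Universalis}, 25:27--35, 1988.

\end{thebibliography}

\end{document}
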